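\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{te}{Theorem}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\hr}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PT}{\mathcal{C}_0(\Phi)}
\newcommand{\rp}{\mathcal{R}_\Phi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\nbc}{nbc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Toric arrangements defined by root systems\\ and shortest sums of coroots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moci proved that the Weyl group orbits of points in the toric arrangement of a root system correspond to the vertices of the affine Dynkin diagram, and that deleting a vertex gives the subsystem and the stabilizer of the corresponding point. We derive this theorem from the basic properties of finite root systems and one inequality for a shortest sum of coroots. The proof uses neither Lie theory nor the affine Weyl group. We then recover the number of layers, and the Euler characteristic and Poincar\'e polynomial of the complement.
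\end{abstract}

\section{Introduction}

Let $\h$ be a complex vector space of dimension $n$, and let $\Phi\subset\h^*$ be a reduced crystallographic root system of rank $n$, with Weyl group $W$. Write $L\subset\h$ for the coroot lattice, and $[h]$ for the class of $h$ in the torus $T\doteq\h/L$. A root $\alpha$ gives the character $e^\alpha([h])\doteq e^{2\pi i\alpha(h)}$. The kernels of these characters form the \emph{toric arrangement} of $\Phi$, and the connected components of their intersections are its \emph{layers}. These objects are compatible with products, so we take $\Phi$ irreducible.

To $t\in T$ we attach its stabilizer $W(t)\subseteq W$ and the root system
$$\Phi(t)\doteq\{\alpha\in\Phi\mid e^\alpha(t)=1\}.$$
The $0$-dimensional layers, or \emph{points}, are the $t$ for which $\Phi(t)$ has rank $n$. They form a $W$-stable set $\PT$.

Fix simple roots $\alpha_1,\dots,\alpha_n$, and let $-\alpha_0$ be the highest root. The affine Dynkin diagram $\Gamma$ has one vertex for each index $0,\dots,n$. Denote by $\Phi_p$ the subsystem generated by the $\alpha_i$ with $0\le i\le n$, $i\ne p$, and by $W_p$ the group generated by the reflections in these roots. Our purpose is to give a simple proof of the main theorem of \cite{Mo}.

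\begin{te}[Moci]\label{pts}
The $W$-orbits in $\PT$ can be indexed bijectively as $\mathcal O_0,\dots,\mathcal O_n$ by the vertices of $\Gamma$, so that for $t\in\mathcal O_p$ the pair $(\Phi(t),W(t))$ is $W$-conjugate to $(\Phi_p,W_p)$. In particular
$$|\PT|=\sum_{p=0}^n\frac{|W|}{|W_p|}.$$
\end{te}

The proof in \cite{Mo} uses Kac's classification of automorphisms of finite order, conjugacy and centralizers in the simply connected group, and a theorem of Iwahori and Matsumoto. The shortest alternative known to us quotes the theorem that a closed alcove is a strict fundamental domain for the affine Weyl group, with stabilizers generated by reflections in its walls \cite[V.3.3, VI.2]{Bo}, \cite[4.8]{HC}. For this way of treating the torus see \cite{DPS}, \cite{Ga}, \cite{Re}. The alcove theorem, however, is where the difficulty lies. To prove it one shows that $n+1$ affine reflections generate $W\ltimes L$, relates word length in this infinite group to separating hyperplanes, and argues by induction on length.

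We replace these three steps by one observation. Suppose that all roots have absolute value at most $1$ on the real vectors $x$ and $y$, and that $x-y=\beta_1^\vee+\dots+\beta_k^\vee$ is a sum of as few coroots as possible. Then for each $i$
\begin{equation}\label{key}
2\;\ge\;\beta_i(x)-\beta_i(y)\;=\;2+\sum_{j\ne i}\beta_i(\beta_j^\vee)\;\ge\;2 .
\end{equation}
The resulting equalities give $y=s_{\beta_1}\cdots s_{\beta_k}x$. This formula both separates the orbits and determines the stabilizers.

The statements below are known, and so are several ingredients. Theorem \ref{alc}(i) is the classical computation of Borel and de Siebenthal \cite{BS}. Choosing a representative of least norm comes from the description of the Voronoi cells of root lattices \cite[Ch.~21]{CS}. That congruent points of such a cell form an orbit of a subgroup of $W$ appears in the work of Seco and Patr\~ao on geodesics \cite{SP}; this is the closest statement to our Lemma \ref{small} that we know. Merging two summands at an obtuse angle is a familiar device from the theory of minuscule weights, and shortest sums of roots are studied in \cite{Ch}. Products of orthogonal reflections play a similar role in \cite{RRS}. Our contribution is the proof through \eqref{key}, which we have not found in the literature.

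Section 2 deals with points; the whole proof of Theorem \ref{pts} is in \S\ref{proofs}. The later parts treat the other results of \cite{Mo}: the action of the center in \S\ref{center}, the layers in Section 3, and the complement in Section 4.

\section{Points of the arrangement}

\subsection{Statements}

Let $\hr$ be the real span of $L$, with a $W$-invariant inner product, so that
$$\alpha(x)=\frac{2(x,\alpha^\vee)}{(\alpha^\vee,\alpha^\vee)},\qquad s_\alpha x=x-\alpha(x)\alpha^\vee .$$
A vector $x\in\hr$ is \emph{dominant} if $\alpha_1(x),\dots,\alpha_n(x)\ge0$. We use four facts on finite root systems, all from \cite{HL}.
\begin{itemize}
\item[(R1)] If two coroots have negative inner product, their sum is a coroot or zero (Lemma 9.4, applied to $\Phi^\vee$).
\item[(R2)] A root system is generated by any base, and its Weyl group by the reflections in that base (\S10.2 and Theorem 10.3).
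\item[(R3)] Each $W$-orbit in $\hr$ contains exactly one dominant vector, whose stabilizer is generated by the simple reflections fixing it (Theorem 10.3 and Lemma 10.3B).
\item[(R4)] If $-\alpha_0=\sum_{i=1}^na_i\alpha_i$, every positive root $\sum_{i=1}^n c_i\alpha_i$ has $0\le c_i\le a_i$. In particular $a_i\geq1$ (Lemma 10.4A).
\end{itemize}

Put $a_0\doteq1$. Give $x\in\hr$ the coordinates $x_0\doteq1+\alpha_0(x)$ and $x_i\doteq\alpha_i(x)$ for $i\ge1$. Then
\begin{equation}\label{rel}
\sum_{i=0}^na_i\alpha_i=0,\qquad\sum_{i=0}^na_ix_i=1 .
\end{equation}
Hence $A\doteq\{x\mid x_0,\dots,x_n\ge0\}$ is a simplex. Its vertex $v_p$ has $p$-th coordinate $1/a_p$ and all other coordinates zero. Set $t_p\doteq[v_p]$.

For $x\in A$ let $\Delta(x)\doteq\{\alpha_i\mid x_i=0\}$, and let $W_x\subseteq W$ be generated by the reflections in $\Delta(x)$. By \eqref{rel}, $\Delta(x)$ is a proper subset of $\{\alpha_0,\dots,\alpha_n\}$, and is therefore linearly independent. It costs nothing to treat all of $A$ along with its vertices, so we prove the following.

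\begin{te}\label{alc}~
\begin{enumerate}
\item For $x\in A$, the set $\Delta(x)$ is a base of $\Phi([x])$.
\item Each $W$-orbit in $\hr/L$ contains $[x]$ for exactly one $x\in A$.
\item For $x\in A$, we have $W([x])=W_x$.
\end{enumerate}
\end{te}

Theorem \ref{pts} will follow, with $\mathcal O_p=Wt_p$.

In \cite[Theorem 3]{Mo} the result is also given in a form involving the center
$$Z\doteq\{z\in T\mid\Phi(z)=\Phi\}.$$
The formula for $s_\alpha$ shows that $W$ fixes $Z$ pointwise. So $W\times Z$ acts on $\PT$, with $Z$ acting by multiplication, and $z\mathcal O_p=\mathcal O_{z\cdot p}$ defines an action of $Z$ on the vertices of $\Gamma$. Let $Z_p$ be the stabilizer of $p$. Let $\mathfrak g$ be the simple Lie algebra of $\Phi$, and $\sigma_p$ its automorphism acting by $e^{2\pi i/a_p}$ on $\mathfrak g_{\alpha_p}$ and trivially on the other $\mathfrak g_{\alpha_j}$, $0\le j\le n$.

\begin{te}\label{cen}~
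\begin{enumerate}
\item $Z$ and $\Aut(\Gamma)$ have the same orbits on the vertices of $\Gamma$. These orbits therefore index the $W\times Z$-orbits in $\PT$.
\item If $t$ is in the $W\times Z$-orbit of $t_p$, then $\Ad(t)$ is conjugate to $\sigma_p$.
\item The stabilizer of $t_p$ in $W\times Z$ is isomorphic to $W_p\rtimes Z_p$.
\end{enumerate}
\end{te}

\begin{re}
In \cite{Mo} the group in (iii) is given as $W_p\times\mathrm{Stab}_{\Aut(\Gamma)}\,p$, which needs this correction. In type $\mathsf A_2$ that product has order $12$, whereas the stabilizer of $t_0$ is $W$, of order $6$.
\end{re}

\subsection{Examples}

\textbf{Case $\mathsf C_n$.} In standard coordinates the roots are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, and $L=\ZZ^n$. Each class in $\hr/L$ meets the cube $[-\frac12,\frac12]^n$. Two vectors of the cube are congruent exactly when they differ by sign changes in entries equal to $\pm\frac12$. Lemma \ref{small} extends these two observations to every type. Here $v_p=(\frac12,\dots,\frac12,0,\dots,0)$ has $p$ nonzero entries, so $|\mathcal O_p|=\binom np$ and there are $2^n$ points.

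\medskip\noindent
\textbf{Case $\mathsf F_4$.} The subsystems $\Phi_p$ have types $\mathsf F_4$, $\mathsf A_1\times\mathsf C_3$, $\mathsf A_2\times\mathsf A_2$, $\mathsf A_3\times\mathsf A_1$ and $\mathsf B_4$. There are $1+12+32+24+3=72$ points.

\subsection{Proofs}\label{proofs}

Call $x\in\hr$ \emph{small} if $|\alpha(x)|\le1$ for all $\alpha\in\Phi$. This property is $W$-invariant. By (R4), $A$ is the set of small dominant vectors.

\begin{lem}\label{small}
Every class in $\hr/L$ contains a small vector. If $x,y$ are small and $[x]=[y]$, then $y=ux$, where $u$ is a product of reflections in pairwise orthogonal roots of $\Phi([x])$.
\end{lem}

\begin{proof}
A vector $x$ of least norm in its class is small, because for all $\alpha\in\Phi$
$$0\le\|x-\alpha^\vee\|^2-\|x\|^2=\|\alpha^\vee\|^2\,(1-\alpha(x)).$$

For the second claim write $x-y=\beta_1^\vee+\dots+\beta_k^\vee$ with $\beta_i\in\Phi$, repetitions allowed, and $k\ge0$ minimal. All $\beta_i(\beta_j^\vee)$ are nonnegative, since otherwise (R1) would shorten the sum. As $x$ and $y$ are small, \eqref{key} holds. It forces $\beta_i(x)=1$ and $\beta_i(\beta_j^\vee)=0$ for $j\ne i$. Thus $\beta_i\in\Phi([x])$, and $s_{\beta_i}$ sends $x$ to $x-\beta_i^\vee$ while fixing the other $\beta_j^\vee$. Hence $s_{\beta_1}\cdots s_{\beta_k}x=y$.
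\end{proof}

\begin{proof}[Proof of Theorem \ref{alc}]
(i) We have $\Delta(x)\subseteq\Phi([x])$, since $\alpha_i(x)\equiv x_i \bmod\ZZ$. Let $\alpha=\sum_{i=0}^n c_i\alpha_i$, with $c_0=0$, be a positive root of $\Phi$ with $\alpha(x)\in\ZZ$. By \eqref{rel},
$$\alpha(x)=\sum_{i=0}^n c_ix_i,\qquad 1-\alpha(x)=\sum_{i=0}^n(a_i-c_i)x_i .$$
All terms are nonnegative by (R4), so one of these two integers is zero, term by term. Accordingly either $\alpha=\sum c_i\alpha_i$ or $-\alpha=\sum(a_i-c_i)\alpha_i$ is a nonnegative integer combination of $\Delta(x)$. So $\Delta(x)$ is a base, and by (R2) the Weyl group of $\Phi([x])$ is $W_x$.

(ii) and (iii). Given a class, choose a small representative and make it dominant by an element of $W$. The result lies in $A$, which proves existence.

Now let $x,y\in A$ and $w[x]=[y]$. Lemma \ref{small}, applied to $x$ and $w^{-1}y$, gives $u\in W_x$ with $y=wux$. Both $x$ and $y$ are dominant, so by (R3) $x=y$ and $wu$ is a product of simple reflections fixing $x$. These reflections lie in $W_x$, hence so does $w$. Conversely $W_x$ fixes $[x]$, because $x-s_\alpha x=\alpha(x)\alpha^\vee\in L$ for $\alpha\in\Delta(x)$.
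\end{proof}

\begin{proof}[Proof of Theorem \ref{pts}]
If $[h]\in\PT$, then $n$ independent roots take integer values on $h$, so $h\in\hr$. By Theorem \ref{alc}(i) and (ii), the orbits in $\PT$ thus correspond bijectively to the $x\in A$ with $|\Delta(x)|=n$. These are the vertices $v_0,\dots,v_n$. Since $\Delta(v_p)=\{\alpha_i\mid i\ne p\}$, parts (i) and (iii) give $\Phi(t_p)=\Phi_p$ and $W(t_p)=W_p$. Finally $\Phi(wt_p)=w\Phi_p$ and $W(wt_p)=wW_pw^{-1}$.
\end{proof}

\begin{re}
The quoted facts (R1)--(R4) do not involve the lattice. That $L$ is \emph{generated} by coroots is used just once, in the second half of Lemma \ref{small}. Every other step holds for the coweight lattice as well, for which Theorem \ref{pts} fails already in type $\mathsf A_1$.
\end{re}

\subsection{The action of the center}\label{center}

\begin{proof}[Proof of Theorem \ref{cen}]
Let $U$ be the set of vectors of $\hr$ on which no root is an integer. By Theorem \ref{alc}(i), the interior $A^\circ$ equals $A\cap U$. It is convex, and open and closed in $U$, so it is a connected component of $U$.

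Fix $z=[\lambda]\in Z$. By Theorem \ref{alc}(ii), some isometry $g(h)=w(h+\lambda)+\mu$, with $w\in W$ and $\mu\in L$, sends a chosen element of $A^\circ$ into $A$. Since $gU=U$, we get $gA=A$. So $g$ permutes the vertices, and $[gv_p]=w(zt_p)\in\mathcal O_{z\cdot p}$ gives $gv_p=v_{z\cdot p}$. Comparing inward normals of the opposite facets, we obtain
$$w\alpha_p=\alpha_{z\cdot p}\qquad(0\le p\le n).$$
Hence $z$ acts as an automorphism of $\Gamma$. The formula also determines $w_z\doteq w$, and shows that $z\mapsto w_z$ is a homomorphism.

(i) Automorphisms of $\Gamma$ preserve the labels $a_i$, which form the only primitive positive integer solution of the equations $\sum_i a_i\alpha_i(\alpha_j^\vee)=0$. If $a_p=1$, then $t_p\in Z$ and $t_p\cdot0=p$. So the vertices with label $1$ form one $Z$-orbit, and it suffices to show that automorphisms fixing the vertex $0$ preserve each $Z$-orbit.

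These are automorphisms of the finite Dynkin diagram. Nontrivial ones occur in types $\mathsf A_n$, $\mathsf D_n$, $\mathsf E_6$, and move only vertices with label $1$, apart from one pair in $\mathsf E_6$. In that case $\Gamma$ has three arms of length two, whose tips have label $1$. Thus $Z$ is transitive on the tips, hence on the three middle vertices, which include that pair.

(ii) $\Ad(t)$ acts on $\mathfrak g_\alpha$ by $e^\alpha(t)$, so the coordinates of $v_p$ show that $\Ad(t_p)=\sigma_p$. Multiplying $t$ by an element of $Z$ does not change $\Ad(t)$. Applying $w\in W$ conjugates it by an inner automorphism representing $w$.

(iii) The stabilizer projects to $Z_p$ with kernel $W(t_p)=W_p$. Since $w_z(zt_p)=t_{z\cdot p}$, the map $z\mapsto(w_z,z)$ is a section.
\end{proof}

\section{Layers of the arrangement}

For completeness we recall the covering argument of \cite[\S3]{Mo}, which reduces layers to points. Let $\mathcal K_d$ be the set of subsystems $\Theta$ of rank $n-d$ with $\Theta=\Phi\cap\operatorname{span}\Theta$. For a layer $C$, let $\Phi_C$ be the set of roots whose characters equal $1$ on $C$. Let $\mathcal C^\Phi_\Theta$ be the set of layers with $\operatorname{span}\Phi_C=\operatorname{span}\Theta$. As $\Theta$ runs through $\mathcal K_d$, these sets partition the set $\mathcal C_d(\Phi)$ of $d$-dimensional layers.

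Write $\h=\mathfrak d\oplus S$, where $\mathfrak d$ is the span of $\Theta^\vee$ and $S$ is the common kernel of $\Theta$. This decomposition is rational, so the projection $R$ of $L$ to $\mathfrak d$ is a lattice containing $\langle\Theta^\vee\rangle$ with finite index. Call this index $n_\Theta$.

\begin{te}[Moci]\label{lay}
There is an $n_\Theta$-to-one surjection $\mathcal C_0(\Theta)\to\mathcal C^\Phi_\Theta$, $t\mapsto C$, with $\Phi_C=\Theta(t)$. Hence
$$|\mathcal C_d(\Phi)|=\sum_{\Theta\in\mathcal K_d}n_\Theta^{-1}|\mathcal C_0(\Theta)|.$$
\end{te}

\begin{proof}
Let $H\subseteq T$ be the subtorus that is the image of $S$. The roots whose characters are constant on cosets of $H$ are those of $\Theta$. So $\mathcal C^\Phi_\Theta$ consists of the cosets on which $n-d$ independent roots of $\Theta$ have character $1$. The covering $\mathfrak d/\langle\Theta^\vee\rangle\to\mathfrak d/R\simeq T/H$ has degree $n_\Theta$ and preserves the value of each $e^\alpha$, $\alpha\in\Theta$. The preimage of $\mathcal C^\Phi_\Theta$ is therefore $\mathcal C_0(\Theta)$.
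\end{proof}

\section{Topology of the complement}

Let $\rp\doteq\{t\in T\mid\Phi(t)=\emptyset\}$. In \cite{Mo} its Euler characteristic is computed from a decomposition of the cohomology and an identity among the degrees of the groups $W_p$. Theorem \ref{alc} allows a direct count, dual to the count of cells in the Salvetti complex of \cite{MS}.

\begin{te}\label{eul}
The Euler characteristic of $\rp$ is $(-1)^n|W|$.
\end{te}

\begin{proof}
On an open face $F$ of $A$, the system $\Phi([x])$ and its Weyl group $W_x$ are constant; call them $\Phi_F$ and $W_F$. By Theorem \ref{alc}, $\hr/L$ is partitioned into the cells $w[F]\cong F$, with $|W|/|W_F|$ cells for each $F$.

For $x,y\in\hr$, the element $[x+iy]$ lies in $\rp$ exactly when no root of $\Phi([x])$ vanishes on $y$. So the part of $\rp$ over $w[F]$ is the product of $w[F]$ with the $|W_F|$ open chambers of $w\Phi_F$ in $\hr$. Each $F$ thus contributes $|W|$ open cells of dimension $n+\dim F$, and the cells of dimension at most $m$ form a closed subset for each $m$. The compactly supported Euler characteristic is therefore
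$$(-1)^n|W|\sum_F(-1)^{\dim F}=(-1)^n|W|.$$
It equals the ordinary one by Poincar\'e duality, since $\rp$ is a complex manifold.
\end{proof}

\begin{co}[Moci]
If $W^\Theta$ denotes the Weyl group of $\Theta$, the Poincar\'e polynomial of $\rp$ is
$$P_\Phi(q)=\sum_{d=0}^n(q+1)^dq^{n-d}\sum_{\Theta\in\mathcal K_d}n_\Theta^{-1}|W^\Theta|.$$
\end{co}

\begin{proof}
As in \cite{Mo}, we start from the formula of \cite[Theorem 4.2]{DP},
$$P_\Phi(q)=\sum_C\nbc(\Phi_C)\,(q+1)^{\dim C}q^{\,n-\dim C},$$
where $C$ runs over the layers and $\nbc$ counts the no-broken-circuit bases of a set of positive roots. Apply it to $\Theta$ at $q=-1$, and apply Theorem \ref{eul} to the irreducible factors of $\Theta$. This gives $\sum_{t\in\mathcal C_0(\Theta)}\nbc(\Theta(t))=|W^\Theta|$. By Theorem \ref{lay}, the sum of $\nbc(\Phi_C)$ over $\mathcal C^\Phi_\Theta$ is then $n_\Theta^{-1}|W^\Theta|$.
\end{proof}

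\begin{thebibliography}{99}
\bibitem{BS} A. Borel, J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949), 200--221.
\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.
\bibitem{Ch} R. Chiriv\`\i, \emph{Root polytope and partitions}, arXiv:1210.8379.
\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.
\bibitem{DP} C. De Concini, C. Procesi, \emph{On the geometry of toric arrangements}, Transform. Groups 10 (2005), 387--422.
\bibitem{DPS} K. Dilks, T. K. Petersen, J. Stembridge, \emph{Affine descents and the Steinberg torus}, arXiv:0709.4291.
\bibitem{Ga} A. Garnier, \emph{Fundamental polytope for the Weyl group acting on a maximal torus of a compact Lie group}, arXiv:2409.16483.
\bibitem{HL} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.
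\bibitem{HC} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem{Mo} L. Moci, \emph{Combinatorics and topology of toric arrangements defined by root systems}, arXiv:0912.5458.
\bibitem{MS} L. Moci, S. Settepanella, \emph{The homotopy type of toric arrangements}, arXiv:1009.3622.
\bibitem{Re} M. Reeder, \emph{Torsion automorphisms of simple Lie algebras}, Enseign. Math. 56 (2010), 3--47.
\bibitem{RRS} R. Richardson, G. R\"ohrle, R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. 110 (1992), 649--671.
\bibitem{SP} L. Seco, M. Patr\~ao, \emph{Counting geodesics on compact symmetric spaces}, arXiv:2204.11984.
\end{thebibliography}

\end{document}
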